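\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\dbar}{\overline{\partial}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{$A_\infty$-structures on an elliptic curve and the Yoneda functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Polishchuk's theorem that the holomorphic and the
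symplectic $A_\infty$-structures on vector bundles over an elliptic curve have
homotopic transversal parts. The Yoneda functor, restricted to an ample
sequence of line bundles, maps every $A_\infty$-structure extending the usual
composition to one and the same dg category, and acts on all the groups
$\Ext^1$ by a single scalar. Two structures with the same nonzero scalar are
therefore homotopic. We also recover Polishchuk's uniqueness theorem over an
arbitrary field.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $k$ and an elliptic curve $E$ over it. Vector bundles on $E$ form
a graded category $\Vect(E)$ with morphisms $\Hom^*=\Hom\oplus\Ext^1$. For
$k=\C$ its composition extends to an $A_\infty$-structure in two ways. The
structure $m^H$ comes from the Dolbeault complex. The structure $m^F$ counts
polygons in a flat torus, and is carried over to $\Vect(E)$ by the dictionary
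of Polishchuk and Zaslow \cite{PZ}. Kontsevich's conjecture \cite{K} predicts
that the two are equivalent. The main result of \cite{P} is that their
transversal products are indeed homotopic. We give a simpler proof of this
result (Theorem \ref{hms}) and recover the uniqueness theorem from which it
was deduced (Theorem \ref{unique}).

In \cite{P} the homotopy is first built on line bundles, by a double induction
resting on a case-by-case study of multiplication of sections. It is then
extended to twists of unipotent bundles, and finally descended along isogenies.
The necessary triple products are matched using an identity of Kronecker.
Several other approaches have appeared since. Polishchuk \cite{P-ext}
classified $A_\infty$-structures on $\bigoplus_nH^*(L^n)$ by computing
Hochschild cohomology, and found a single nontrivial one up to isomorphism and
rescaling. Abouzaid and Smith \cite{AS} and Lekili and Perutz \cite{LP} obtain
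derived equivalences by identifying a small subcategory and proving that it
split-generates. Kajiura \cite{Kaj1,Kaj2}, following Kontsevich and Soibelman
\cite{KS}, derives the polygon counts by homological perturbation from a dg
category containing step functions and delta forms. Rho \cite{R} glues a
derived equivalence from localizations of the Fukaya category. These mirror
theorems also cover non-transversal products, which we do not consider.

Our proof writes the homotopy down at once for all bundles and all orders.
Take line bundles $P_i$ of degree $-i$. For large $i$ the morphisms from $P_i$
to a bundle $V$ have degree $0$, so they form an ordinary module over the
category of the $P_i$, the same for every $A_\infty$-structure $m$. Thus the
Yoneda functor of $m$ takes values in a dg category $\DD$ which does not depend
on $m$. A bar resolution shows that the cohomology of $\DD$ is $\Vect(E)$, and
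Serre duality shows that the functor acts on $\Ext^1$ by a scalar $c(m)$. If
$c(m)=c(m')\ne0$, the homotopy is one functor followed by the inverse of the
other. To see that $c(m^F)=c(m^H)\neq0$ we compare the poles of one triple
product, which takes a geometric series on one side and a Fourier coefficient
on the other.

This argument occupies sections \ref{yoneda} and \ref{mirror}. It involves no
obstruction theory, generation criterion, unipotent bundles or isogenies.
Beyond what is needed to state the theorem, it uses the existence of minimal
models and basic facts about sheaves on curves. Section \ref{complements} is
needed only for the finer assertions of \cite{P}: uniqueness and cyclicity of
the homotopy, and the case $c(m)=0$.

The tools are known. Comparing enhancements by Yoneda functors to modules over
an ample sequence, modulo torsion, is the method of Lunts and Orlov \cite{LO},
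and rests on Serre's description of coherent sheaves \cite{Ser}. Their theorems
start from an exact equivalence of triangulated categories, which we are not
given; the scalar $c(m)$ takes its place. The sheaf-valued bar resolution is
used in \cite{P-ext}, and Lemma \ref{vanish} is an elementary low-degree
version of the vanishing results proved there. Poles of triple products are
compared in \cite{P-high} and \cite{P}.

Conventions: composition is written from left to right, so $ab$ means $a$
followed by $b$. Bundles are nonzero vector bundles, and $\mu$ denotes the
slope. All categories are taken to be small, and distinct objects may be
isomorphic. Statements of \cite{P} are numbered as in its arXiv version.

\section{Transversal $A_\infty$-structures}

\subsection{Products and homotopies}\label{defs}

Let $\CC$ be a set of bundles on $E$ with a symmetric relation called
\emph{transversality}. A \emph{word} from $V_0$ to $V_n$ is a tensor
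$a=[a_1|\dots|a_n]$ of homogeneous \emph{letters}
$a_i\in\Hom^*(V_{i-1},V_i)$. Its degree is $|a|=\sum(\deg a_i-1)$. It is
\emph{transversal} if $V_0,\dots,V_n$ are pairwise transversal.

Suppose that products $m_n(a_1,\dots,a_n)\in\Hom^*(V_0,V_n)$ of degree $2-n$
are given on transversal words. They define a coderivation $d=\sum d_n$ of the
span of these words. On words of length $n$ we have
$$d_n[a_1|\dots|a_n]=(-1)^{\sum_i(n-i)(\deg a_i-1)}[m_n(a_1,\dots,a_n)],$$
and in general $d_n(a)=\sum(-1)^{|a'|}[a'|d_na''|a''']$, summed over the
subwords $a''$ of length $n$. The products form a \emph{transversal
$A_\infty$-structure} if $d^2=0$. We always require that $m_1=0$ and that
$m_2$ is the usual composition, and then speak simply of a \emph{structure} on
$\CC$. The \emph{trivial} structure has $m_n=0$ for $n\ge3$.

An $A_\infty$-functor from $m$ to $m'$ which is the identity on objects is a
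coalgebra map $F$ of degree $0$ with $Fd=d'F$. It is determined by its
components $F_n(a_1,\dots,a_n)\in\Hom^*(V_0,V_n)$, which have degree $1-n$, and
it is invertible if $F_1$ is. It is a \emph{homotopy} if $F_1=\id$. Any
components with $F_1=\id$ define a homotopy from $d$ to $FdF^{-1}$.

\subsection{Cyclic symmetry}

A trivialization of $\omega_E$ gives the Serre pairing $\langle\ ,\ \rangle$
between $\Hom^*(V,W)$ and $\Hom^*(W,V)$. It is perfect and symmetric, and
$\langle aa',a''\rangle=\langle a,a'a''\rangle$. Call a word of length $n\ge2$
\emph{closed} if $V_n=V_0$ and $V_0,\dots,V_{n-1}$ are pairwise transversal.
Its proper subwords are transversal. Hence $d$ and $F$ act on closed words, and
satisfy the same identities, once one-letter terms are discarded. Put
$\xi[a_1|a_2]=(-1)^{\deg a_1-1}\langle a_1,a_2\rangle$, and $\xi=0$ on longer
closed words. A structure is \emph{cyclic} if $\xi d=0$, and a homotopy is
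\emph{cyclic} if $\xi F=\xi$.

\subsection{The holomorphic and the symplectic structure}\label{two}

Let $E=\C/(\Z+\Z\tau)$ with $\operatorname{Im}\tau>0$. We normalize the Serre
pairing by
$\langle a,\alpha\rangle=\int_Edz\wedge\operatorname{Tr}(a\alpha)$, and recall
the two structures of \cite[1.5]{P}.

Choose hermitian metrics on $E$ and on the bundles. The structure $m^H$ is the
minimal model of the Dolbeault dg category given by Hodge theory
\cite{P-high}. We need only one instance of its definition. Let $s$, $\alpha$,
$t$ be composable closed forms of degrees $0,1,0$, such that the Dolbeault
complexes containing $s\alpha$ and $\alpha t$ are acyclic. Then
\begin{equation}\label{mH}
m_3^H(s,[\alpha],t)=ft-sg,\qquad\text{where }\dbar f=s\alpha,\quad
\dbar g=\alpha t.
\end{equation}
This depends neither on the metrics nor on the representative
$\alpha$.\footnote{The sign is that of \cite{P} and \cite{P-high}. In the
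conventions of section \ref{defs} it corresponds to the differential $-\dbar$.
The opposite choice multiplies $m^H_n$ by $(-1)^n$, and then $dz$ has to be
replaced by $-dz$.}

An object of the Fukaya category is a closed non-vertical geodesic $\Lambda$ in
$\R^2/\Z^2$ with a local system whose monodromy has eigenvalues of modulus $1$.
Two objects are transversal if their geodesics differ. The morphism space is
then the sum, over the intersection points, of the spaces of maps between the
fibres. It has degree $0$ if the slope increases and degree $1$ if it
decreases. The product $m_n^F$ is a sum over clockwise convex polygons
$p_0p_1\dots p_n$ in $\R^2$, taken modulo $\Z^2$, whose edge $[p_{i-1},p_i]$
lies over $\Lambda_i$ for each $i\in\Z/(n+1)$. A polygon contributes its
boundary holonomy times $\pm\exp(2\pi i\tau\cdot\text{area})$. The sign is $+$
for even $n$, and is the sign of $x(p_0)-x(p_n)$ for odd $n$. Formal direct
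sums are added, and their transversality is tested summand by summand.

The theorem of \cite{PZ} attaches to each object a bundle of the same slope, so
that every bundle is a direct sum of these. It identifies the morphism spaces
so that $m_2^F$ becomes the usual composition. In degree $1$ the identification
is dual to the one in degree $0$, each intersection point being dual to itself.
In this way $m^F$ becomes a structure on $\Vect(E)$.

As in \cite{P}, the fact that $m^H$ and $m^F$ are cyclic
$A_\infty$-structures is part of the setting. When three geodesics meet in a
point, the definition of $m^F_n$ for $n\geq3$ requires a rule for counting
degenerate polygons. Our construction of the homotopy works for every rule
satisfying the $A_\infty$-constraints.

\section{Comparison of $A_\infty$-structures over an arbitrary field}

\subsection{Ample sequences and basic triples}

\begin{defi}
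An \emph{ample sequence} in $\CC$ is a sequence of pairwise transversal line
bundles $P_1,P_2,\ldots\in\CC$ with $\deg P_i=-i$, such that each member of
$\CC$ is transversal to all but finitely many of them.
\end{defi}

Given finitely many bundles $V$, for all large $i$ we have $\Ext^1(P_i,V)=0$,
and $V$ is generated by the maps $P_i\to V$. Below, ``large'' always refers to
a bound depending only on the finitely many bundles in play. The letter $b$
stands for a map $P_i\to V$ with $i$ large, and the letter $p$ for a map
$P_j\to P_i$ with $j>i$.

\begin{defi}
A \emph{basic triple} is a transversal word $[s|e|t]$ with
$$s\in\Hom(\OO,X_1),\qquad e\in\Ext^1(X_1,X_2),\qquad t\in\Hom(X_2,X_3),$$
where $X_1,X_2,X_3$ are line bundles of degrees $1,0,1$ such that
$X_2\not\simeq\OO$ and $X_3\not\simeq X_1$.
\end{defi}

For a basic triple we have
\begin{equation}\label{acyclic}
\Hom^*(\OO,X_2)=\Hom^*(X_1,X_3)=0.
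\end{equation}

\subsection{The homotopy given by the Yoneda functor}\label{yoneda}

\begin{thm}\label{main}
Suppose that $\CC$ contains an ample sequence. Then there is a structure $m^0$
on $\CC$ with the following property. For every structure $m$ there are a
scalar $c(m)\in k$ and an $A_\infty$-functor $G$ from $m$ to $m^0$, identical on
objects, such that $G_1$ is the identity on $\Hom$ and multiplication by $c(m)$
on $\Ext^1$. Moreover:
\begin{enumerate}
\item[(a)] $m_3=c(m)\,m_3^0$ on basic triples;
\item[(b)] if $c(m)=c(m')\ne0$, then $m$ and $m'$ are homotopic.
\end{enumerate}
\end{thm}

We start with a resolution. For a bundle $V$ and $N\ge1$ consider the sheaves
$$B_N^{-r}(V)=\bigoplus_{i_0>\dots>i_r\ge N}P_{i_0}\otimes
\Hom(P_{i_0},P_{i_1})\otimes\dots\otimes\Hom(P_{i_r},V),\qquad r\ge0.$$
They form a complex, whose differential is the alternating sum of the
compositions of adjacent factors, the first of these being evaluation.

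\begin{lem}\label{bar}
The evaluation map $B_N(V)\to V$ is a resolution.
\end{lem}

\begin{proof}
Apply $\Hom(P_j,-)$ with $j\ge N$ to the augmented complex. Only summands with
$i_0\le j$ survive, and $\Hom(P_j,P_j)=k$. The result is the normalized bar
complex. It is contracted by the map which kills the summands with $i_0=j$ and
sends $x$ to $\id_{P_j}\otimes x$ on the others and on $\Hom(P_j,V)$. So every
map from $P_j$ to a sheaf of cycles lands in the boundaries. Such maps generate
the sheaf of cycles, since it is a union of coherent subsheaves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The target.} For any bundle $V$ let $T_N(V)$ be the span of the words
$$[p_1|\dots|p_r|b],\qquad P_{i_0}\to\dots\to P_{i_r}\to V,\qquad
i_0>\dots>i_r\ge N,$$
with $r\geq0$ and all letters of degree $0$. With the differential $d_2$ it is
a dg comodule over the coalgebra of words in the $p$'s, and it is cofree. Let
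$\DD_N(V,W)$ be the complex of comodule maps $T_N(V)\to T_N(W)$. We set
$$\pa u=-[d_2,u],\qquad uv=(-1)^{\deg u\deg v}\,v\circ u,\qquad
\DD=\varinjlim_N\DD_N,$$
the limit being taken along restriction. This is a dg category whose objects
are all bundles. No higher products enter its definition.

By cofreeness, an element $u$ of degree $r$ amounts to a family of multilinear
maps $u[p_1|\dots|p_r|b]\in\Hom(P_{i_0},W)$. It acts on a longer word through
its last $r+1$ letters, with the Koszul sign. Thus
$\DD_N^r(V,W)=\Hom(B_N^{-r}(V),W)$, and $\pa$ is $(-1)^r$ times the map induced
by the bar differential. For large $N$ the terms of $B_N(V)$ are acyclic for
$\Hom(-,W)$, so Lemma \ref{bar} gives
\begin{equation}\label{HD}
H^*\DD(V,W)=\Hom^*(V,W).
\end{equation}
This identification is natural in $V$ and $W$. Since $\Ext^2=0$, it respects
all compositions.

Now recall the minimal model theorem \cite{Kad},
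\cite[Proposition 1.12 and Remark 1.13]{Sei}. The cohomology of a dg category
over a field carries an $A_\infty$-structure with $m_1=0$ and $m_2$ the induced
composition. There is an $A_\infty$-functor $\pi$ from the dg category to its
cohomology, identical on objects, such that $\pi_1$ sends a cocycle to its
class. We apply this to $\DD$ and call the resulting structure $m^0$.

\smallskip
\emph{The functor.} Let $m$ be a structure with coderivation $d$. Let $a$ be a
transversal word from $V$ to $W$, and let $N$ be large. Then $d=d_2$ on
$T_N(V)$, because a higher product of letters of degree $0$ has negative
degree. For $w\in T_N(V)$ let $y(a)w$ be the sum of those terms of $d[w|a]$ in
which one product absorbs all of $a$ and at least the last letter of $w$. It
lies in $T_N(W)$, because $\Ext^1(P_i,W)=0$. We have
$$d[w|a]=[dw|a]+(-1)^{|w|}[w|da]+y(a)w+\sum_{a=[a'|a'']}[y(a')w|a''],$$
where $a'$ and $a''$ are nonempty. The component of $d^2[w|a]=0$ in $T_N(W)$
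therefore reads
$$y(a)dw+(-1)^{|w|}y(da)w+d\,y(a)w+\sum y(a'')\bigl(y(a')w\bigr)=0.$$
Put $Y(a)w=(-1)^{|a||w|}y(a)w$. Then $Y(a)$ is an element of $\DD(V,W)$ of
degree $|a|+1$, and the last identity becomes
$$Y(da)=\pa Y(a)+\sum(-1)^{|a'|}Y(a')Y(a'').$$
This says that $Y$ is an $A_\infty$-functor from $(\CC,m)$ to $\DD$, defined on
transversal words. It is the usual Yoneda functor, restricted to the $P_i$. Put
$G=\pi\circ Y$. For a single letter $a$ of degree $0$ the map $Y[a]$ is
$b\mapsto ba$, so $G_1$ is the identity on $\Hom$.

\smallskip
\emph{The scalar.} For a transversal pair $(V,W)$ let $\psi$ be the
endomorphism of $\Hom(V,W)$ which is Serre dual to $G_1$ on $\Ext^1(W,V)$.
Since $G_1$ respects composition, $G_1(ea)=G_1(e)a$ and $G_1(ae)=aG_1(e)$ for
transversal words with $\deg a=0$ and $\deg e=1$. Dually,
$\psi(a)a'=\psi(aa')=a\psi(a')$ for transversal words $[a|a']$ with letters of
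degree $0$.

The space $\Hom(P_{i+1},P_i)$ is spanned by one map $p$, so $\psi(p)=c_ip$ for
some $c_i\in k$. For $a\in\Hom(V,W)$ and $b:P_i\to V$ with $i$ large we get
$$pb\,\psi(a)=\psi(pba)=\psi(p)\,ba=c_i\,pba.$$
The maps $b$ generate $V$, and $p$ is generically an isomorphism. Hence
$\psi(a)=c_ia$ for all large $i$. Taking one nonzero $a$, we see that $c_i$ is
eventually equal to a constant $c(m)$. So $\psi$, and with it $G_1$ on
$\Ext^1$, is multiplication by $c(m)$.

\smallskip
\emph{Conclusion.} For a basic triple, \eqref{acyclic} shows that
$d[s|e|t]=[m_3(s,e,t)]$, and that $G[s|e|t]$ is $c(m)[s|e|t]$ plus a one-letter
word. So (a) follows from $Gd=d^0G$. In the situation of (b), the functors $G$
and $G'$ attached to $m$ and $m'$ are invertible and $G_1=G_1'$. Hence
$(G')^{-1}\circ G$ is a homotopy from $m$ to $m'$.
\end{proof}

\subsection{Uniqueness, cyclicity and the case $c(m)=0$}\label{complements}

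In this subsection we assume that $\OO\in\CC$ and that the following conditions
hold.
\begin{enumerate}
\item[(T1)] If $(V,W)$ is transversal and $\Hom(V,W)\neq0$, then
$\mu(V)<\mu(W)$. By duality, a nonzero $\Ext^1(V,W)$ forces $\mu(V)>\mu(W)$.
\item[(T2)] For each finite subset of $\CC$ and each integer $n$, infinitely
many non-isomorphic line bundles of degree $n$ in $\CC$ are transversal to all
its members.
\end{enumerate}

\begin{thm}\label{unique}
Let $m$ and $m'$ be structures on $\CC$ such that $m_3=m_3'$ on basic triples.
Then there is exactly one homotopy from $m$ to $m'$. It is cyclic if $m$ and
$m'$ are. It commutes with every fully faithful endofunctor of $\CC$ which
preserves transversality and commutes with all $m_n$ and $m'_n$.
\end{thm}

The axioms (i), (iv) and (v) of \cite[2.1]{P} imply our assumptions, both for
line bundles and for their twists by unipotent bundles. Taking the endofunctors
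to be tensor products with line bundles, we obtain
\cite[Theorems 2.2 and 3.1]{P}.

In the next two lemmas $\CC$ is assumed to contain an ample sequence. The first
is the familiar computation of a Massey product by means of an extension
(cf.\ \cite{P-Mas}).

\begin{lem}\label{nonzero}
If $[s|e|t]$ is a nonzero basic triple and $X_3\not\simeq X_1\otimes X_2$, then
$m_3^0(s,e,t)\ne0$.
\end{lem}

\begin{proof}
Take a nonsplit extension
$0\to X_2\xrightarrow{\iota}U\xrightarrow{q}X_1\to0$. By \eqref{acyclic} we can
write $s=\tilde sq$ and $t=\iota\tilde t$. The map $\tilde t:U\to X_3$ is
surjective, for otherwise its image would be that of $t$ and the extension
would split. Its kernel $X_1\otimes X_2\otimes X_3^{-1}$ is nontrivial of degree
$0$, and so has no nonzero sections. Hence $\tilde s\tilde t\ne0$.

The extension stays exact after applying $\Hom(P_i,-)$ with $i$ large. Linear
splittings give $\sigma\in\DD^0(X_1,U)$ and $\rho\in\DD^0(U,X_2)$ with
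$\sigma q=1$, $\iota\rho=1$ and $q\sigma+\rho\iota=1$. Put
$\gamma=(\pa\sigma)\rho$. Differentiating these identities gives
$\pa\sigma=\gamma\iota$, $\pa\rho=-q\gamma$ and $\pa\gamma=0$. So in the bar
construction of $\DD$ we have
$$d\bigl([s|\gamma|t]-[\tilde s\rho|t]-[s|\sigma\tilde t]\bigr)
=[\tilde s\rho t+s\sigma\tilde t]=[\tilde s\tilde t].$$
Applying $\pi$ and using \eqref{acyclic}, we get
$m_3^0(s,\pi_1\gamma,t)=\tilde s\tilde t\neq0$. It remains to note that $e$
spans $\Ext^1(X_1,X_2)$.
\end{proof}

We shall use two kinds of cochains. The first are Hochschild cochains on
transversal words with values in $\Ext^1$. Up to an overall sign their
coboundary is
$$\delta\phi(a)=\phi(d_2a)\pm a_1\phi[a_2|\dots|a_n]
\pm\phi[a_1|\dots|a_{n-1}]a_n.$$
The second are $k$-valued linear functions on closed words, with
$\delta\phi(a)=\phi(d_2a)$. A cochain has \emph{type $(l,r)$} if it is supported
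on words with $l$ letters of degree $1$ and $r$ letters of degree $0$.

\begin{lem}\label{vanish}
Let $l\ge2$. A cocycle of either kind is zero if it has type $(l,0)$, and is the
coboundary of a cochain of type $(l,0)$ if it has type $(l,1)$.
\end{lem}

\begin{proof}
Applying the right exact functor $\Ext^1(V,-)$ to Lemma \ref{bar}, we get for
every $N$
\begin{equation}\label{factor}
\Ext^1(V,W)=\Bigl(\bigoplus_{i\ge N}\Ext^1(V,P_i)\otimes\Hom(P_i,W)\Bigr)\Big/
\langle ep\otimes b-e\otimes pb\rangle,
\end{equation}
where $e\otimes b$ corresponds to $eb$. Call a word $[e|b|e_2|\dots|e_l]$
\emph{special} if $e,e_2,\dots,e_l$ have degree $1$ and $b$ starts at $P_i$ with
$i$ large. Then $be_2=0$, and products of two elements of degree $1$ vanish as
well. So for every cochain $\chi$ of type $(l,0)$ we have
$$\delta\chi[e|b|e_2|\dots|e_l]=\chi[eb|e_2|\dots|e_l].$$
Together with \eqref{factor}, this proves the first assertion.

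Let $\phi$ be a cocycle of type $(l,1)$. On $[e|p|b|e_2|\dots|e_l]$ the cocycle
equation says that $\phi[ep|b|e_2|\dots]=\phi[e|pb|e_2|\dots]$. By
\eqref{factor} the formula $\chi[eb|e_2|\dots]=\phi[e|b|e_2|\dots]$ defines a
cochain $\chi$, and $\phi'=\phi-\delta\chi$ vanishes on special words.

Now take any word $a$ with $l$ letters of degree $1$ and one letter $t$ of
degree $0$. By \eqref{factor} we may assume that its first letter of degree $1$
is a product $eb$. Replace this letter by the two letters $e|b$ and write the
cocycle equation for $\phi'$. One term is $\pm\phi'(a)$. The terms in which $t$
is multiplied by a neighbour, or is taken out at an end, contain values of
$\phi'$ on special words. Every other term contains $be_2$ or a product of two
elements of degree $1$. Hence $\phi'(a)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
By (T2) we can fix a basic triple as in Lemma \ref{nonzero}. Any countable set
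$\{V_1,V_2,\dots\}\subset\CC$ can be enlarged to a countable set having an ample
sequence: add $P_i$ transversal to $V_1,\dots,V_i,P_1,\dots,P_{i-1}$. It suffices
to find a unique homotopy, cyclic if $m$ and $m'$ are, on each such set
containing the fixed triple. Indeed, these sets form a directed family, and the
homotopies glue by uniqueness. The last assertion of the theorem also follows
from uniqueness, since the pull-back of a homotopy by such an endofunctor is a
homotopy. So assume that $\CC$ has an ample sequence.

\smallskip
\emph{Existence.} Lemma \ref{nonzero} and Theorem \ref{main}(a) give
$c(m)=c(m')$. By Theorem \ref{main}(b) it remains to show that a structure $m$
with $c(m)=0$ is homotopic to the trivial one.

We claim that all $G_n$ then take values in degree $0$. This holds for $n=1$.
Assume it for indices below $n$, and consider the one-letter part of $Gd=d^0G$
on a special word $[e|b|e_2|\dots|e_n]$, which lies in $\Ext^1$. On the left
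only $G_n[eb|e_2|\dots|e_n]$ survives. On the right every term either contains
$G_1(e)$ or $G_1(e_n)$, or is a product of elements of degree $0$; so the right
side vanishes. By \eqref{factor}, $G_n$ kills the words with all letters of
degree $1$. These are the only words on which its value has degree $1$, and the
claim follows.

Thus $G=\pr\circ F$, where $\pr$ projects each letter to degree $0$ and $F$ is
the homotopy with $F_n=G_n$ for $n\ge2$. After replacing $d$ by $FdF^{-1}$ we
have $\pr\circ d=d^0\circ\pr$. This means that all $m_n$ with $n\ge3$ take values
in $\Ext^1$. The first nonzero one is a cocycle of type $(n-1,1)$, and so equals
$\delta\chi$ by Lemma \ref{vanish}. The homotopy with the single higher
component $\pm\chi$ removes it and leaves the lower products unchanged. It also
preserves the relation with $\pr$, since $\chi$ takes values in $\Ext^1$. We
repeat this step. The composition of the successive homotopies stabilizes on
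words of any given length, and leads to the trivial structure.

\smallskip
\emph{Uniqueness.} Suppose that a homotopy from $m$ to itself has a first
nonzero component $\phi=F_n$ with $n\ge2$. It is a Hochschild cocycle with
values in $\Hom^*$. Let $\mathbf e$ be a nonzero transversal word from $V$ to
$W$ made of $n-1$ letters of degree $1$. The cocycle equation on
$[p|b|\mathbf e]$ reads $\phi[pb|\mathbf e]=p\,\phi[b|\mathbf e]$. So
$b\mapsto\phi[b|\mathbf e]$ is a cocycle in $\DD^0(V,W)$, that is, an element of
$\Hom(V,W)$. This space is zero by (T1).

Next let $a$ be a word of length $n$ with exactly one letter of degree $0$. In
the cocycle equation on $[b|a]$, every term other than $b\,\phi(a)$ contains a
value of the form $\phi[b'|\mathbf e]$ or vanishes for degree reasons. Hence
$b\,\phi(a)=0$ for all $b$, and $\phi(a)=0$. On words with more letters of degree
$0$ the value of $\phi$ has negative degree. So $\phi$ is an $\Ext^1$-valued
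cocycle of type $(n,0)$, and $\phi=0$ by Lemma \ref{vanish}, a contradiction.

\smallskip
\emph{Cyclicity.} Let $F$ be a homotopy between cyclic structures, and put
$\eta=\xi F-\xi$. Then $\eta d=\xi d'F-\xi d=0$, and $\eta$ vanishes on words of
length $2$. If $\eta\ne0$, its shortest nonzero component is a cocycle on closed
words, of type $(l,1)$ with $l\ge2$. By Lemma \ref{vanish} it is the coboundary
of a cochain of type $(l,0)$. But by (T1) a closed word with all letters of
degree $1$ is zero. Hence $\eta=0$.
\end{proof}

\section{Transversal mirror symmetry}\label{mirror}

\subsection{Equivalence of the two structures}

We return to $E=\C/(\Z+\Z\tau)$ and to the notation of section \ref{two}.

\begin{thm}\label{hms}
For any choice of hermitian metrics, the transversal $A_\infty$-structures $m^F$
and $m^H$ on $\Vect(E)$ are homotopic. On indecomposable bundles the homotopy is
unique and cyclic.
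\end{thm}

\begin{proof}
Any line bundles $P_i$ of degree $-i$ form an ample sequence in $\Vect(E)$,
since geodesics of different slopes are different. So Theorem \ref{main}
applies, and by its part (a)
$$c(m^H)\,m_3^F=c(m^F)\,m_3^H$$
on all basic triples. In section \ref{poles} we exhibit basic triples depending
on $\eps>0$ for which $\eps m_3^F$ and $\eps m_3^H$ have the same nonzero limit
as $\eps\to0$. Then neither scalar is zero, again by (a), and the two are equal.
The homotopy is given by Theorem \ref{main}(b).

It also follows that $m_3^F=m_3^H$ on all basic triples. Indecomposable bundles
satisfy (T1) by the description of morphisms in section \ref{two}, and (T2)
because a geodesic can be translated. So the second assertion follows from
Theorem \ref{unique}.
\end{proof}

\subsection{The pole of a triple product}\label{poles}

Let $\theta(z)=\sum_{n\in\Z}\exp(\pi i\tau n^2+2\pi inz)$. For real $\beta$ let
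$L_\beta$ be the line bundle of degree $1$ with the section
$\theta_\beta(z)=\theta(z+\beta\tau)$. In the dictionary of \cite{PZ}, as
normalized in \cite[3.2]{P}, the bundle $L_0^{n-1}\otimes L_\beta$ corresponds to
the geodesic $y=nx-\beta$ with the trivial local system. If $X$ is such a bundle,
the geodesics of $X$ and $X\otimes L_\beta$ meet once, and this point corresponds
to $\kappa(\beta)\theta_\beta$. Here $\kappa$ is a Gaussian factor. We use only
that it is continuous, that it has no zeros, and that $\kappa(0)=1$.

For $0<\eps\le1/4$ take
$$X_1=L_\eps,\qquad X_2=L_0^{-1}\otimes L_\eps,\qquad
X_3=X_2\otimes L_{1/2}=L_{1/2+\eps}.$$
Fix a $(0,1)$-form $\alpha$ with values in $L_0^{-1}$ such that
$\int_Edz\wedge\theta\alpha=1$. Then $s=\theta_\eps$, $e=[\alpha]$ and
$t=\theta_{1/2}$ form a basic triple. We regard its triple products as functions
of $z$, and claim that
\begin{equation}\label{limit}
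\lim_{\eps\to0}\eps\,m_3^F(s,e,t)=-\frac{\theta_{1/2}}{2\pi i\tau}
=\lim_{\eps\to0}\eps\,m_3^H(s,e,t).
\end{equation}

\smallskip
\emph{The symplectic side.} The four geodesics are $y=0$, $y=x-\eps$, $y=-\eps$
and $y=x-\eps-\frac12$. The polygons are the parallelograms with
$$p_0=(\eps,0),\qquad p_1=p_0+(\lambda,\lambda),\qquad p_3=p_0+(\nu,0),$$
where $\lambda\in\Z-\eps$ and $\nu\in\Z+\frac12$. None of them is degenerate.
Such a parallelogram is clockwise when $\lambda\nu>0$; its area is then
$\lambda\nu$ and its sign is $-\sign\nu$. Therefore
$$m_3^F(s,e,t)=-\frac{\kappa(\frac12+\eps)}{\kappa(\eps)\kappa(\frac12)}
\sum_{\lambda\nu>0}\sign(\nu)\exp(2\pi i\tau\lambda\nu)\cdot\theta_{1/2+\eps}.$$
The terms with $\lambda\ne-\eps$ have $|\lambda|,|\nu|\ge\frac12$, so their sum
stays bounded as $\eps\to0$. The terms with $\lambda=-\eps$ add up to
$$-\sum_{n\ge0}\exp\bigl(2\pi i\tau\eps(n+\tfrac12)\bigr)
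=\frac1{2\pi i\tau\eps}+O(1).$$
This proves the first equality in \eqref{limit}.

\smallskip
\emph{The holomorphic side.} By \eqref{mH} the product is $ft-sg$. The section
$g$ does not depend on $\eps$, so $\eps sg\to0$. To find $f$, write
$z=z_1+\tau z_2$ with $z_1,z_2$ real. Smooth sections of $X_2$ have Fourier
expansions in the functions
$$\varphi_{jn}=\exp\bigl(2\pi i(jz_1+(n-\eps\tau)z_2)\bigr),\qquad j,n\in\Z,$$
which satisfy
$\dbar\varphi_{jn}=2\pi i(j\tau-n+\eps\tau)\,\varphi_{jn}\,
d\bar z/(\tau-\bar\tau)$. Hence, if
$s\alpha=\sum A_{jn}\varphi_{jn}\,d\bar z/(\tau-\bar\tau)$, then
$$f=\sum_{j,n}\frac{A_{jn}\,\varphi_{jn}}{2\pi i(j\tau-n+\eps\tau)}.$$
The coefficients $A_{jn}$ decrease rapidly, uniformly in $\eps$, and the
denominators with $(j,n)\ne(0,0)$ stay away from zero. Since
$\int_Edz\wedge d\bar z=\bar\tau-\tau$, we have
$$A_{00}=-\int_Edz\wedge\varphi_{00}^{-1}s\alpha\longrightarrow
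-\int_Edz\wedge\theta\alpha=-1.$$
Thus $\eps f\to-1/(2\pi i\tau)$. This proves the second equality in
\eqref{limit} and completes the proof of Theorem \ref{hms}.

\end{document}
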